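\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.4}
\newcommand{\p}{\partial}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}

\title{Symmetry Algebras of Expanding $\mathcal{HH}$-Spaces with $\Lambda$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} The full algebra of homothetic Killing vectors of an expanding hyperheavenly space with $\Lambda$ and with nonzero self-dual Weyl spinor is studied. Nothing is assumed about the anti-self-dual Weyl spinor. It is proved that the algebra has dimension at most five, and the sharp bound is found for each algebraic type. All spaces with at least four homothetic Killing vectors and all spaces with continuous isotropy are given explicitly. Exactly four spaces admit five symmetries. Exactly three are locally homogeneous, and none of these three is Ricci-flat.

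\medskip
\noindent\textbf{PACS numbers:} 04.20.Cv, 04.20.Jb, 04.20.Gz

\section{Introduction}

Hyperheavenly spaces ($\mathcal{HH}$-spaces) are the complex four-dimensional Einstein spaces with an algebraically degenerate self-dual Weyl spinor \cite{PR}. In the expanding case their Killing equations were reduced to one \textsl{master equation} by Sonnleitner and Finley \cite{SF} for $\Lambda=0$, and by Chudecki \cite{C} for any $\Lambda$. The classification in \cite{C} gives the canonical forms of a single homothetic vector. It does not say how many such vectors can coexist, or which spaces have the most.

Later work on several symmetries imposes conditions on the anti-self-dual curvature. Vacuum spaces of type $[\mathrm N]\otimes[\mathrm N]$ with up to two symmetries were treated in \cite{CP,CNN}. Self-dual and para-K\"ahler spaces were studied in \cite{CII}, and algebraically special para-Hermite spaces in \cite{CW}. The spaces with a null Killing vector, which are degenerate on both sides, were found in \cite{CNull}.

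In Lorentzian signature the two Weyl spinors have the same type. The closest results there are those of Kerr and Debney \cite{KD} and Halford \cite{Ha} on diverging vacuum metrics, and those of \cite{CD,Ba,Si,Mac} on metrics with isotropy. In neutral signature, transitive groups of isometries were studied in \cite{Ko,CZ,CGV}.

The present paper treats all the types $[\mathrm{II,D,III,N}]\otimes[\mathrm{any}]$ with arbitrary $\Lambda$, including proper homotheties and intransitive algebras. We obtain sharp bounds on the number of symmetries and the complete list of spaces with four or more of them. Several metrics in the list are known (see section 4). What is new, to our knowledge, is the bounds and the completeness of the list in this generality.

A vector $K$ with $\nabla_{(a}K_{b)}=\chi g_{ab}$, $\chi=\mathrm{const}$, is called \textsl{homothetic}. It is \textsl{isometric} if $\chi=0$ and \textsl{proper} otherwise. The homothetic vectors form a Lie algebra $\fh$, and the isometric ones form an ideal $\fk\supset[\fh,\fh]$. We say that a space \textsl{has isotropy} if $\dim\fh$ exceeds the dimension of the generic orbits of $\fh$. All considerations are local and holomorphic. We work near a generic point and shrink the domain when needed.

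Section 2 recalls the hyperheavenly equation and its gauge freedom. Section 3 collects the consequences of the master equation and states the results. The metrics are listed in section 4, and the proof is given in sections 5 and 6.

\section{Hyperheavenly spaces.}

\subsection{Expanding hyperheavenly spaces.}

We use the notation of \cite{C} with $\tau=1$, and put $\ell:=\Lambda/6$. Subscripts denote partial derivatives and a prime denotes $d/dw$. The metric of an expanding $\mathcal{HH}$-space is
\begin{gather}
ds^2=2\phi^{-2}\big(d\eta\,dw-d\phi\,dt+A\,dt^2+2B\,dw\,dt+C\,dw^2\big),\\
A=\mu\phi^3+\ell-\phi W_{\eta\eta},\qquad B=W_\eta-\phi W_{\eta\phi},\qquad C=2W_\phi-\phi W_{\phi\phi}.\nonumber
\end{gather}
Throughout we assume $C_{ABCD}\ne0$. By \cite[sections 2.3, 2.4]{C}, the gauge can be chosen so that the hyperheavenly equation reads
\begin{multline}\label{HH}
W_{\eta\eta}W_{\phi\phi}-W_{\eta\phi}^2+2\phi^{-1}(W_\eta W_{\eta\phi}-W_\phi W_{\eta\eta})+\phi^{-1}(W_{w\eta}-W_{t\phi}-\ell W_{\phi\phi})\\
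-\mu(\phi^2W_{\phi\phi}-3\phi W_\phi+3W)=S_1\eta+S_0,
\end{multline}
where, according to the self-dual type,
\begin{equation}\label{NF}
(\mu,S_1,S_0)=(1,0,0)\ \text{for [II, D]},\qquad(0,1,0)\ \text{for [III]},\qquad(0,0,t)\ \text{for [N]}.
\end{equation}
In terms of the structural functions of \cite{C}, we have set $\varkappa=0$, scaled $\nu$ to $-2$ in type [III], and taken $\gamma$ as the coordinate $t$ in type [N].

For $\mu=1$ the type is [D] if and only if $W_t=0$. The anti-self-dual Weyl spinor is proportional to the array of fourth derivatives of $W-\frac14\mu\eta^2\phi^2$ with respect to $(\phi,\eta)$. Terms $h_3(w,t)\phi^3+h_0(w,t)$ in $W$ do not enter the metric, and we call them \textsl{trivial}.

\subsection{Gauge freedom.}

The admissible coordinate changes are
\[
\tilde w=\tilde w(w),\quad \tilde t=\tilde t(w,t),\quad \tilde\phi=\tilde t_t\phi,\quad \tilde\eta=\frac{\tilde t_t}{\tilde w'}(\tilde t_t\eta+\tilde t_w\phi)+\sigma(w,t).
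\]
By the transformation laws in \cite[section 2.3]{C}, the following ones preserve (\ref{NF}).
\begin{itemize}
\item[(G1)] Any change of $w$, with suitable $\tilde t$ and $\sigma$. In types [II, D] one can take $\tilde t=t$, $\sigma=0$, and then $\tilde W=W/\tilde w'^2$ for constant $\tilde w'$. In type [N] with $W_{\eta\eta}=0$ one has $\tilde w'\,\tilde W_{\tilde\eta\tilde\phi}=W_{\eta\phi}+\frac52\tilde w''/\tilde w'$.
\item[(G2)] $\tilde t=t+T(w)$, $\tilde\eta=\eta+T'\phi+\sigma$, where $\sigma=2\ell T't$ in type [III] and $\sigma=0$ otherwise. This is allowed except in type [N] with $\ell=0$.
\item[(G3)] $\tilde\eta=\eta+\sigma$. Any $\sigma(w,t)$ is allowed in type [N]. Any $\sigma(w)$ is allowed in types [II, D], and in type [III] with $\ell\ne0$.
\end{itemize}
Under (G2) and (G3), modulo trivial terms,
\begin{equation}
\tilde W=W+\tfrac12T'\eta(\mu\phi^3-2\ell)+\tfrac14T'^2\phi(\mu\phi^3-2\ell)-\tfrac12T''\phi^2-\tfrac12(\sigma_w\phi+\sigma_t\eta).
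\end{equation}

\subsection{Key functions quadratic in $\eta$.}

Whenever $W_{\eta\eta\eta}=0$ we write $W=\frac12F\eta^2+G\eta+H$, where $F,G,H$ depend on $(\phi,w,t)$. Then $A=\mu\phi^3+\ell-\phi F$, and (\ref{HH}) splits into
\begin{align}
-AF_{\phi\phi}+(3\mu\phi-2F_\phi)(\phi F_\phi-F)-F_{\phi t}&=0,\tag{H2}\\
-AG_{\phi\phi}+(3\mu\phi-2F_\phi)(\phi G_\phi-G)+F_w-G_{\phi t}&=S_1\phi,\tag{H1}\\
-AH_{\phi\phi}+(3\mu\phi^2-2F)H_\phi-3\mu\phi H+G_\phi(2G-\phi G_\phi)+G_w-H_{\phi t}&=S_0\phi.\tag{H0}
\end{align}

\section{Homothetic Killing symmetries.}

\subsection{The master equation.}

We use the main result of \cite[section 3]{C}. Every conformal Killing vector is homothetic, satisfies $\ell\chi=0$, and has the form
\begin{equation}\label{K}
K=a\p_w+b\p_t+(b_t-2\chi)\phi\p_\phi+\big((2b_t-a'-2\chi)\eta+b_w\phi-\epsilon\big)\p_\eta .
\end{equation}
Here $a=a(w)$, while $b$, $\epsilon$ and the functions $\alpha,\beta$ below depend on $(w,t)$. In the gauge (\ref{NF}) the integrability conditions of \cite{C} give, with $c=c(w)$,
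\begin{equation}\label{IC}
\begin{array}{lll}
\text{[II, D]}:& b=\frac43\chi t+c,& \epsilon_t=\alpha_t=0,\quad 6\beta=a'''-12\ell\alpha,\\
\text{[III]}:& b=(\chi-\frac12a')t+c,\quad& \epsilon=6\ell\alpha-\frac12a''',\quad\epsilon_t=-2\ell b_w,\\
\text{[N]}:& b=-2a't+c,& c=\frac12a'''-6\ell\alpha .
\end{array}
\end{equation}
In particular $b_{tt}=0$, and the master equation is
\begin{multline}\label{ME}
(K+4\chi+2a'-3b_t)W=\tfrac12b_w\eta(\mu\phi^3-2\ell)-\tfrac12b_{ww}\phi^2+(\tfrac12a''-b_{tw})\eta\phi\\
+\tfrac12(\epsilon_w\phi+\epsilon_t\eta)+\alpha\phi^3+\beta .
\end{multline}
Differentiating (\ref{ME}) with respect to $\eta$ and $\phi$ one obtains
\begin{align}
(K+a'-b_t+2\chi)W_\eta&=\tfrac12b_w(\mu\phi^3-2\ell)+(\tfrac12a''-b_{tw})\phi+\tfrac12\epsilon_t,\tag{M1}\\
(K+b_t)W_{\eta\eta}&=0,\tag{M2}\\
(K+a')W_{\eta\phi}&=b_w(\tfrac32\mu\phi^2-W_{\eta\eta})+\tfrac12a''-b_{tw},\tag{M3}\\
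(K+3b_t-a'-2\chi)W_{\eta\eta\eta}&=0,\tag{M4}\\
(K+2b_t-2\chi)W_{\eta\eta\phi}&=-b_wW_{\eta\eta\eta},\tag{M5}\\
(K+a'+b_t-2\chi)W_{\eta\phi\phi}&=b_w(3\mu\phi-2W_{\eta\eta\phi}),\tag{M6}\\
(K+2a'+b_t-4\chi)W_{\phi\phi\phi\phi}&=-4b_wW_{\eta\phi\phi\phi},\tag{M7}\\
(K+a'-b_t+2\chi)B&=-b_wA+\tfrac12\epsilon_t,\tag{M8}\\
(K+2a'-2b_t+2\chi)C&=-2b_wB+(a''-2b_{tw})\eta-b_{ww}\phi+\epsilon_w.\tag{M9}
\end{align}
In types [II, D], differentiation with respect to $t$ also gives
\begin{equation}
(K+2a'+b_t)W_t=0.\tag{M10}
\end{equation}
Conversely, let $K$ have the form (\ref{K}), with $b$ as in (\ref{IC}) and $\ell\chi=0$. The only nontrivial components of $\pounds_Kg=2\chi g$ are then (M2), (M8) and (M9). Hence $K$ is homothetic as soon as (\ref{ME}) holds for some $\alpha,\beta$.

\subsection{Preparatory analysis.}

The map $\pi:K\mapsto a\p_w$ is a homomorphism of Lie algebras. Put
\[
\fa:=\pi(\fh),\qquad \fn:=\{K\in\fh:\ a=0,\ \chi=0\}.
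\]
By Lie's classification of algebras of vector fields on a line \cite{Ol}, $\dim\fa\le3$, and in a suitable coordinate $w$ the functions $a$ are exactly the polynomials of degree less than $\dim\fa$. We call such a $w$ \textsl{normal}. It is available by (G1). If $\dim\fa=3$ then $\fa\cong\mathfrak{sl}_2$.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $0\ne K\in\fh$ vanish at a point $x$. Then at $x$ one has $b_t=2\chi$, and $\chi=0,\ -\frac12a',\ -a'$ in types \textup{[II, D], [III], [N]} respectively. Moreover $(a',b_w)\ne(0,0)$ at $x$.}

\smallskip\noindent\textit{Proof.} Since $\phi\ne0$, the first statements follow from (\ref{K}) and (\ref{IC}). Suppose $a'=b_w=0$ at $x$. Then $\chi=b_t=0$, and (M3) gives $a''=2b_{tw}$ at $x$. By (\ref{IC}), $b_{tw}$ equals $0$, $-\frac12a''$ or $-2a''$, so $b_{tw}=0$ at $x$. Thus the components $K^w,K^t,K^\phi$ have zero differential at $x$. The skew-symmetric endomorphism $\nabla K(x)$ has rank at most one, so it vanishes. Therefore $K=0$. $\square$

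\subsection{Final results.}

\noindent\textbf{Theorem.} \textit{Consider an expanding $\mathcal{HH}$-space with $\Lambda$ and with $C_{ABCD}\ne0$, near a generic point.}
\begin{itemize}
\item[(i)] \textit{It has isotropy if and only if it belongs to one of the families \textup{D1, N1, N2} of subsection 4.1.}
\item[(ii)] \textit{It has no isotropy and $\dim\fh\ge4$ if and only if it is one of the spaces in the table of subsection 4.2.}
\end{itemize}
\textit{In each case the vectors listed in section 4 span the whole of $\fh$.}

\medskip\noindent\textbf{Corollary 1.} \textit{The maximal dimensions are as follows, and each of them is attained.}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
 &$[\mathrm{II}]\otimes[\mathrm{any}]$&$[\mathrm{D}]\otimes[\mathrm{any}]$&$[\mathrm{III}]\otimes[\mathrm{any}]$&$[\mathrm{N}]\otimes[\mathrm{any}]$\\ \hline
$\Lambda=0$: $\dim\fh$&4&5&4&5\\ \hline
$\Lambda=0$: $\dim\fk$&3&4&3&4\\ \hline
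$\Lambda\ne0$: $\dim\fh=\dim\fk$&3&4&4&5\\ \hline
\end{tabular}
\end{center}
\textit{If the anti-self-dual Weyl spinor is algebraically general, then $\dim\fh\le3$.}

\medskip\noindent\textbf{Corollary 2.} \textit{Up to a constant factor in the metric, exactly four spaces have $\dim\fh=5$. They are \textup{D1} with $\Lambda=0$ and $W=0$ or $W=\frac14\eta^2\phi^2$, \textup{N1} with $f=0$, and \textup{N2} with $\Lambda=k=0$. Exactly three spaces are locally homogeneous, namely \textup{N1} with $f=0$, \textup{N4} and \textup{III3}. All three have $\Lambda\ne0$.}

\medskip
Both corollaries are read off from section 4, except for the sharpness of the bound 3 in type [II] with $\Lambda\ne0$. For this take $W=t\phi+h(\phi)$, where $(\phi^3+\ell)h_{\phi\phi}-3\phi^2h_\phi+3\phi h+1=0$. This solves (\ref{HH}), has $W_t\neq0$, and admits $\p_w$, $\p_\eta$ and $\p_t-2w\p_\eta$.

\section{Classification of the metrics.}

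Below, $k,k_0,k_1,k_2$ are constants. We use the vector fields
\begin{gather*}
E=w\p_w-\eta\p_\eta,\qquad Z=2t\p_t-\phi\p_\phi+\eta\p_\eta,\qquad X_c=c\,\p_t+c'\phi\,\p_\eta,\\
P_a=a\p_w-\tfrac12a'(t\p_t+\phi\p_\phi)-(2a'\eta+\tfrac12a''t\phi)\p_\eta,\\
R_a=a\p_w-2a'(t\p_t+\phi\p_\phi)-\big(5a'\eta+2a''t(\phi+4\ell t)\big)\p_\eta .
\end{gather*}
The subscript of $X$, $P$, $R$ indicates the function $c(w)$ or $a(w)$ and is not a derivative. Substitution shows that each key function below solves (\ref{HH}) and that each listed vector solves (\ref{ME}).

\subsection{Spaces with isotropy.}

\noindent\textbf{Family D1}: type $[\mathrm D]\otimes[\mathrm D,-]$, $\Lambda$ arbitrary.
\begin{equation}
W=\frac{\eta^2}{2}\,\frac{k_0(\phi^3-2\ell)+k_1\phi}{2k_0\phi+k_2},\qquad(k_0,k_2)\ne(0,0).
\end{equation}
The isometric vectors are $\p_w$, $\p_t$, $E$ and $k_1(\frac12w^2\p_w-w\eta\p_\eta)+k_0X_w+\frac12k_2\p_\eta$. There is a fifth vector, $Z$, exactly when $\Lambda=0$ and $W=0$ or $W=\frac14\eta^2\phi^2$.

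\medskip\noindent\textbf{Family N1}: type $[\mathrm N]\otimes[\mathrm N]$, $\Lambda\ne0$, with an arbitrary function $f=f(w)$.
\begin{equation}
W=\frac{\phi^4}{24\ell^2}+\frac{(f-t)\phi^3}{6\ell}-\frac12ft\phi(\phi-\ell t).
\end{equation}
The vectors are $\p_\eta$, the fields $X_c-2\ell c't\p_\eta$ with $c''=fc$, and the fields $R_a$ with $a''=0$ and $af'+2a'f=0$. Thus $\dim\fh=5$ if $f=0$, $\dim\fh=4$ if $f=(k_0+k_1w)^{-2}$, and $\dim\fh=3$ otherwise.

\medskip\noindent\textbf{Family N2}: type $[\mathrm N]\otimes[\mathrm N]$ for $k\ne0$ and $[\mathrm N]\otimes[-]$ for $k=0$, $\Lambda$ arbitrary.
\begin{equation}
W=-\frac{5\eta^2}{8t}-\frac23t^2\phi(\phi-4\ell t)+\frac{k\,t^5}{\phi+4\ell t}.
\end{equation}
The isometric vectors are $R_1,R_w,R_{w^2}$ and $t^{5/2}\p_\eta$. There is a fifth vector, $\phi\p_\phi+\eta\p_\eta$, exactly when $\Lambda=k=0$.

\medskip
All three families have isotropy. In D1 four vectors annihilate $\phi$, in N2 four vectors annihilate $\phi/t$, and in N1 three vectors annihilate both $\phi$ and $w$.

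\subsection{Spaces with a simply transitive algebra.}

\begin{center}\small
\begin{tabular}{|l|c|c|l|l|}\hline
 &Type&$\Lambda$&Key function $W$&Basis of $\fh$\\ \hline
II1&$[\mathrm{II}]\otimes[\mathrm{II}]$&0&$t\phi^3+\frac32\phi\ln\phi$&$\p_w,\ \p_t,\ \p_\eta,\ E+2Z+6w\p_\eta$\\ \hline
II2&$[\mathrm{II}]\otimes[\mathrm{II}]$&0&$t\phi-\frac1{8\phi}$&$\p_w,\ \p_t-2w\p_\eta,\ \p_\eta,\ E-2Z$\\ \hline
II3&$[\mathrm{II}]\otimes[-]$&0&$\frac14\eta^2\phi^2+k\eta\phi+t\phi^2+\frac{k^2-2}3$&$\p_w,\ X_{c_1},\ X_{c_2},\ Z$\\ \hline
II4&$[\mathrm{II}]\otimes[-]$&0&$\frac14\eta^2\phi^2+t\phi^3-3\phi$&$\p_w,\ \p_t,\ X_w,\ E+2Z$\\ \hline
III1&$[\mathrm{III}]\otimes[\mathrm{III}]$&0&$\frac2{\sqrt3}\phi\eta^{3/2}$&$\p_w,\ \p_t,\ P_w,\ t\p_t-\phi\p_\phi$\\ \hline
III2&$[\mathrm{III}]\otimes[-]$&0&$-\frac{\eta^2}t-\frac16t\eta\phi^2$&$\p_w,\ P_w,\ P_{w^2},\ t\p_t-\phi\p_\phi$\\ \hline
III3&$[\mathrm{III}]\otimes[\mathrm{III}]$&$\ne0$&$-\frac{\eta\phi^3}{6\ell}-\frac{\phi^7}{504\ell^3}$&$\p_w,\ \p_t,\ \p_\eta,\ P_w$\\ \hline
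N3&$[\mathrm{N}]\otimes[-]$&0&$\frac{k\eta^2}{2t}-\frac{t^2\phi^2}{2k+4}$,\quad$k\ne-2,-\frac54$&$\p_w,\ R_w,\ t^{-2k}\p_\eta,\ \phi\p_\phi+\eta\p_\eta$\\ \hline
N4&$[\mathrm{N}]\otimes[\mathrm{II}]$&$\ne0$&$-\frac{\ell\eta^2}{2\phi}-\frac{t\phi^3}{6\ell}+\frac{\phi^4}{32\ell^2}$&$\p_w,\ \p_t,\ X_w,\ R_w$\\ \hline
\end{tabular}
\end{center}
In II3, $c_1$ and $c_2$ are independent solutions of $c''+2kc'+2c=0$. In the rows with $\Lambda=0$ the last vector is proper and the other three are isometric.

Several entries have classical Lorentzian counterparts, for which see \cite{ES}. D1 corresponds to the Taub--NUT family with $\Lambda$ \cite{CD}, and N1 to the metrics of Barnes and Siklos \cite{Ba,Si}. N1 with $f=0$ and III3 correspond to the two Kaigorodov spaces \cite{Ka}. II1 and II2 correspond to van Stockum metrics, and III1 to the Robinson--Trautman metric of type III. Every entry with a Killing vector along $\p_\eta$ lies in the general families of \cite{C,CNull}. General families of half-flat metrics are given in \cite{CII}. None of these identifications is used below.

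\section{Detailed derivation: spaces with isotropy.}

Assume that the space has isotropy. Either the map $K\mapsto(K(x),a'(x))$ is injective at no point $x$, or it is injective on an open set. By Lemma 1 we may therefore assume one of the following.
\begin{itemize}
\item[(A)] Every point $x$ is a zero of some $K\in\fh$ with $\chi=0$, and with $a'=b_t=0$, $b_w=1$ at $x$.
\item[(B)] Every point $x$ is a zero of some $K\in\fh$ with $a'=1$ at $x$.
\end{itemize}
We evaluate (M1)--(M10) and their derivatives at $x$. A resulting relation that involves only $W$ and the coordinates holds identically, because $x$ is arbitrary.

In case (A), (M5) gives $W_{\eta\eta\eta}=0$. In case (B), (M4) gives $(4\chi-1)W_{\eta\eta\eta}=0$ with $\chi\in\{0,-\frac12,-1\}$. So $W$ is always quadratic in $\eta$. In case (A), (M6) and (M8) also give, at $x$,
\begin{equation}\label{caseA}
2F_\phi=3\mu\phi,\qquad 2A=\epsilon_t .
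\end{equation}

\subsection{Types $[\mathrm{II,D}]\otimes[\mathrm{any}]$.}

In case (A) we get $A=0$, that is $F=\phi^2+\ell/\phi$. This contradicts $2F_\phi=3\phi$.

In case (B), (M10) gives $W_t=0$. Fix one point $x$ and its vector $K$, which has $\chi=0$. Linearizing the simple zero of $a$ by (G1), we get $a=w$, $w(x)=0$ and $c(0)=0$. The equations $wT'=-c$ and $(w\sigma)'=\epsilon$ have solutions holomorphic at $w=0$. Hence (G2) and then (G3) bring $K$ to $E$.

Now (\ref{ME}) says that $wF_w=0$, $(w\p_w+1)G=0$, and $(w\p_w+2)H$ is trivial. All these functions are holomorphic at $w=0$. Therefore $F=F(\phi)$, $G=0$, and $H$ is trivial.

Put $Y=F-\phi F_\phi$. Equation (H2) becomes $AY_\phi-A_\phi Y=Y^2$. If $Y=0$, then $F$ is a multiple of $\phi$. Otherwise $A=(\phi_0-\phi)Y$ with constant $\phi_0$, and this linear equation gives $F=(\frac12\phi^3+k\phi-\ell)/(\phi-\phi_0)$. The two possibilities together form D1.

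For D1 and a general $K$, (\ref{ME}) and (\ref{IC}) reduce to $a'''=c''=\epsilon'=0$ and
\[
\chi(2F-\phi F_\phi)=0,\qquad 2(c'\phi-\epsilon)F=c'(\phi^3-2\ell)+a''\phi .
\]
The last equation makes $(c',a'',-2\epsilon)$ proportional to $(k_0,k_1,k_2)$. This gives the algebra stated in subsection 4.1.

\subsection{Type $[\mathrm{III}]\otimes[\mathrm{any}]$.}

In case (A), (\ref{caseA}) and (\ref{IC}) give $F_\phi=0$ and $\phi F=2\ell$, so $F=\ell=0$. In case (B) we have $\chi\ne0$, so $\ell=0$, and (M2) gives $F=0$. In both cases (H1) shows that $Q:=G_{\phi\phi}$ satisfies $Q_t=-1$.

In case (B), however, (M6) gives $Q=0$. In case (A), (M3) gives $a''=0$ at $x$, and then the $w$-derivative of (M6) gives $Q_t=0$. Both are contradictions, so type [III] never has isotropy.

\subsection{Type $[\mathrm{N}]\otimes[\mathrm{any}]$.}

If $F=G_{\phi\phi}=0$, then (H1) gives $G_\phi=g(w)$, and (M3) becomes
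\begin{equation}\label{aODE}
\tfrac52a''=(ag)' .
\end{equation}

\noindent\textbf{Lemma 2.} \textit{If $W_{\eta\eta}=W_{\eta\phi\phi}=0$ and $\fn$ contains a vector with $c\ne0$, then the space is \textup{N1}.}

\smallskip\noindent\textit{Proof.} Since $c=-6\ell\alpha$, we have $\ell\ne0$. By (G1) and (G3) we put $G=0$. Then (M1) gives $\epsilon=2\ell c't+e(w)$. Combine (G2) with (G3) for $\sigma=-2\ell T't$. This keeps $G=0$ and adds $2\ell(cT'-c'T)$ to $e$, so we can put $e=0$. With $f:=c''/c$, equations (\ref{ME}) and (H0) give
\[
H_{\phi t}=-\frac{\phi^2}{2\ell}-f\phi+\ell ft,\qquad \ell H_{\phi\phi}=-H_{\phi t}-t\phi .
\]
These determine $H_\phi$ up to a function of $w$, which (G3) removes. The result is N1. $\square$

\medskip\noindent\textbf{Case (B).} Here $\chi\neq0$ and $\ell=0$. Equations (M2) and (M6) give $F=G_{\phi\phi}=0$. Consider the vectors attached to the points of a hypersurface $w=w_0$. They all have $a(w_0)=0$ and $a'(w_0)=1$, so by (\ref{aODE}) they share the same $a$. Hence they share the same $b=-2a't+\frac12a'''$. This function vanishes for only one value of $t$ on $w=w_0$, which is a contradiction.

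\medskip\noindent\textbf{Case (A).} By (\ref{caseA}) and (M7), both $F$ and $Q=G_{\phi\phi}$ depend only on $(w,t)$. At $x$, equation (M3) and the $w$-derivatives of (M2) and (M6) give
\[
F=\tfrac52a'',\qquad F_t=2a''F,\qquad Q_t=a''Q .
\]
The $\phi$-derivative of (H1) gives $Q_t=FQ$. Therefore
\begin{equation}\label{Ft}
F_t=\tfrac45F^2,\qquad FQ=0 .
\end{equation}

\noindent\textbf{Subcase $F=0$.} Now $Q=Q(w)$. The vector attached to a generic point has $a\equiv0$. For $Q\ne0$ this follows from (M6), which reads $aQ'=a'Q$, and for $Q=0$ it follows from (\ref{aODE}). Hence $b=c=-6\ell\alpha\not\equiv0$, so $\ell\ne0$. Next, (M3) gives $G_{\phi t}=0$, and (H1) gives $Q=0$. By Lemma 2 the space is N1.

For N1 we have $B=0$ and $C=-\phi^3/(6\ell^2)-ft(\phi-\ell t)$. For a general $K$, (M1) gives $a''=0$ and $\epsilon=2\ell c't+e(w)$. Then (M9) gives $af'+2a'f=0$, $c''=fc$ and $e'=0$. This is the stated algebra.

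\medskip\noindent\textbf{Subcase $F\ne0$.} Every value of $w$ is a double zero of a nonzero element of $\fa$, so $\dim\fa=3$. Take $w$ normal. By (\ref{Ft}), $Q=0$ and $F=-\frac54(t-t_0(w))^{-1}$. Equation (M2) reads $c=at_0'+2a't_0$. If $\ell\ne0$ we put $t_0=0$ by (G2). If $\ell=0$ then $c=0$, and the choices $a=1,w$ give $t_0=0$. In both cases $F=-5/(4t)$ and $c=0$.

By (H1), $G_\phi=g(w)$. By (M3), $(ag)'=0$ for all $a$, so $g=0$. We put $G=0$ by (G3).

The algebra $\fk\supset[\fh,\fh]$ contains vectors with $a=1$ and $a=w$. By (M1) each has $\epsilon$ of the form $e(w)t^{5/2}$. A transformation (G3) with $\sigma=\sigma_0(w)t^{5/2}$ keeps $G=0$, and it brings the first vector to $\p_w$. For the second, (M9) reads $(R_w+6)C=e't^{5/2}$, where $C=C(\phi,t)$. Thus $e'$ is constant and
\[
C=t^3\Gamma(z)+e't^{5/2},\qquad z:=\phi/t .
\]
Another transformation of the same kind removes the last term. It follows that $H_\phi=t^3v(z)+h(w,t)\phi^2$, and (H0) becomes
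\[
(z+4\ell)v_z+2v+4z=-8\ell hz/t-4h_tz^2 .
\]
Hence $h=h_1t+h_2(w)$, with $h_1$ constant and $\ell h_2=0$. We absorb $h_1$ into $v$, which makes the right-hand side zero. The term with $h_2$ is trivial. The general solution $v=-\frac43z+\frac83\ell-k(z+4\ell)^{-2}$ gives N2.

For N2, (M1), (M2) and (M9) show that $\fn$ is spanned by $t^{5/2}\p_\eta$, so $\dim\fk=4$. A proper vector requires $\ell=0$. Then $W_{\phi\phi\phi\phi}=24k(t/\phi)^5$, and (M7) gives $\chi k=0$. Part (i) of the theorem is proved.

\section{Detailed derivation: simply transitive algebras.}

Assume that there is no isotropy and that $\dim\fh\ge4$. Then $\dim\fh=4$, and the vectors of $\fh$ span every tangent space. We use two facts repeatedly.
\begin{itemize}
\item If vectors $K_i$ span the directions of all variables on which $u$ depends, then a system $(K_i+\lambda_i)u=0$ determines $u$ up to a constant factor.
\item If $\dim\fa=3$, then $\fh\cong\mathfrak{sl}_2\oplus\mathbb C$, with centre $\ker\pi$.
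\end{itemize}
The coordinate $w$ is normal unless stated otherwise.

\subsection{Types $[\mathrm{II,D}]\otimes[\mathrm{any}]$.}

With $\kappa:=\frac23\chi$, the vector (\ref{K}) is
\begin{equation}\label{KII}
K=(a\p_w-a'\eta\p_\eta+\kappa Z)+X_c-\epsilon\p_\eta .
\end{equation}
Transitivity requires a proper vector. So $\ell=0$, and $\fk$ is three-dimensional and spans $\p_w,\p_t,\p_\eta$ at each point. By (M2), $W_{\eta\eta}$ is a constant multiple of $\phi^2$. Then (H2) gives $F=0$ or $F=\frac12\phi^2$.

Suppose $\dim\pi(\fk)\ge2$. As $\pi(\fk)$ is an ideal of $\fa$, it equals $\fa$. So $\fh$ contains a vector with $a=0$, $\kappa=1$, and (G2), (G3) bring it to $Z$. The three terms of (\ref{KII}) are eigenvectors of $\mathrm{ad}\,Z$ with eigenvalues $0,-2,-1$, so each of them belongs to $\fh$. Thus $\fk$ is spanned by $\p_w$, $E$ and one $X_c$. The commutators force $c$ to be constant. Now (M1) and (M9) give $W_\eta\propto\eta\phi^2$ and $C\propto\eta^2\phi$. This is D1, which has isotropy.

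Therefore $\dim\pi(\fk)=1$. The algebra $\fn$ is two-dimensional and spans $\p_t,\p_\eta$ at each point.

\medskip\noindent\textbf{Case $F=0$.} On $\fn$, (M1) reads $2cG_t=c'\phi^3$. Hence all the functions $c$ occurring in $\fn$ are proportional, and $\fn$ contains a nonzero vector $\epsilon(w)\p_\eta$. We change $w$ so that this vector is $\p_\eta$. By (\ref{ME}), $G$ is then a function of $w$ times $\phi^3$, and (G2) removes it. Now (M1) gives $c'=a''=0$ on all of $\fh$.

The master equation for the vector of $\fn$ with $c=1$ gives $H_t=m(w)\phi^3+n(w)\phi$. Solving (H0) and using (G3), we find, modulo trivial terms,
\[
W=m\big(t\phi^3+\tfrac32\phi\ln\phi\big)+n\Big(t\phi-\frac1{8\phi}\Big).
\]
Here $(m,n)\ne(0,0)$, because $W=0$ belongs to D1. Equation (M10) reads
\[
am'+(2a'-\kappa)m=0,\qquad an'+(2a'+\kappa)n=0 .
\]
So no proper vector has $a=0$. Hence $\dim\fa=2$, and there is an isometric vector with $a=1$, which makes $m$ and $n$ constant. The vector with $a=w$ gives either $\kappa=2$, $n=0$ or $\kappa=-2$, $m=0$. Rescaling $w$ we obtain II1 or II2.

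\medskip\noindent\textbf{Case $F=\frac12\phi^2$.} By (G1)--(G3) we bring an isometric vector with $a\neq0$ to $\p_w$. On $\fn$, (M1) reads $2cG_t=\epsilon\phi^2$. So $\epsilon=r(w)c$, with the same $r$ for all of $\fn$. The functions $c$ form a two-dimensional space invariant under $\p_w$. They are therefore the solutions of $c''=pc'+qc$, with $p,q$ constant.

The $\eta$-independent part of (\ref{ME}) is
\[
cH_t+(c'\phi-rc)G=\alpha\phi^3-\tfrac12(pc'+qc)\phi^2+\tfrac12(rc)'\phi .
\]
Taking two independent $c$ and solving for $G$, we find $G=n(w)\phi^2-\frac12p\phi+\frac12r$. Thus $G_t=0$, so $r=0$ and $H_t=m(w)\phi^3-\frac12q\phi^2$. The functions $m,n$ are constant because $\p_w\in\fh$. A constant shift of $\eta$ removes $n$. Now (H0) gives, modulo trivial terms,
\[
W=\tfrac14\eta^2\phi^2-\tfrac12p\eta\phi+(h-\tfrac12qt)\phi^2+m(t\phi^3-3\phi),\qquad h=\mathrm{const}.
\]
A proper vector normalizes $\pi(\fk)$, so we may take it with $a=0$ or $a=w$. Equations (M3) and (M10) give $a'p=a'q=(2a'-\kappa)m=0$. There are three possibilities.
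\begin{itemize}
\item If $q\ne0$, then $a=m=0$. Shifting $t$ and rescaling $w$, we get $h=0$, $q=-2$. This is II3.
\item If $m\ne0$, then $a=w$ and $p=q=0$. We remove $h$ by (G2) and scale $m$ to 1. This is II4.
\item If $m=q=0$, then (\ref{ME}) holds with $\chi=\epsilon=0$ whenever $a''=-pa'$ and $c''=pc'-4ha'$. This contradicts $\dim\pi(\fk)=1$.
\end{itemize}

\subsection{Type $[\mathrm{III}]\otimes[\mathrm{any}]$.}

If $X\in\fn$ has $t$-component $c$, then $[K,X]$ has $t$-component
\begin{equation}\label{brIII}
ac'+(\tfrac12a'-\chi)c .
\end{equation}

\noindent\textbf{Case $\Lambda=0$.} Here $\epsilon=0$ and $K=P_a+\chi U+X_c$, where $U:=t\p_t-\phi\p_\phi$. On $\fn$, (M1) reads $cW_{\eta t}+c'\phi W_{\eta\eta}=0$. If $\dim\fn\ge2$, then $W_{\eta t}=W_{\eta\eta}=0$, which contradicts (H1). So either $\dim\fa=2$ and $\dim\fn=1$, or $\dim\fa=3$.

In both cases $\ker\pi$ contains a proper vector. In the first case this follows by counting dimensions. In the second, (\ref{brIII}) shows that the centre does not lie in $\fn$. By (G2) we take this vector to be $U$. Since $[U,P_a]=0$ and $[U,X_c]=-X_c$, the algebra contains $P_a$ for every $a\p_w\in\fa$.

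Let $\dim\fa=2$. By (\ref{brIII}), $\fn$ is spanned by $\p_t$. Then (M1) and (M9) give $W_\eta\propto\phi\eta^{1/2}$ and $C\propto\eta^{3/2}$. So $W=k\phi\eta^{3/2}$ modulo trivial terms, and (\ref{HH}) gives $3k^2=4$. This is III1.

Let $\dim\fa=3$. By (M2), $W_{\eta\eta}=k/t$. Apply (M1) and (M9) to $\p_w,P_w,U$. Their $\eta$-independent parts give $G=gt\phi^2$ and, modulo trivial terms, $H=ht^3\phi^4$, with $g,h$ constant. Equation (M3) for $P_{w^2}$ gives $k=-2$. Then (H1) gives $g=-\frac16$ and (H0) gives $h=0$. This is III2.

\medskip\noindent\textbf{Case $\Lambda\ne0$.} Since $K^w=a$ and $K^\phi=-\frac12a'\phi$, we have $\dim\fa\ge2$. The vectors of $\fn=\ker\pi$ have the form $c\p_t+(c'(\phi+2\ell t)-e(w))\p_\eta$. By (\ref{brIII}) and $[K,e\p_\eta]=(ae'+2a'e)\p_\eta$, no nonzero one is central. So $\dim\fa=\dim\fn=2$, and $\fn$ spans $\p_t,\p_\eta$ at each point.

The commutator of two vectors of $\fn$ is $2\ell(c_1c_2'-c_2c_1')\p_\eta$. Hence $c_1,c_2$ are proportional, for otherwise $\dim\fn\ge3$. The commutators with $a=1,w$ then show that $\fn$ has a basis $\p_\eta$, $\p_t-e_1(w)\p_\eta$.

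Equation (\ref{ME}) for the first vector and (M1) for the second give $W_\eta=-\phi^3/(6\ell)+\beta(w)$. We remove $\beta$ by (G2). Then (M1) gives $c'=0$ on $\fh$. After (G3), the remaining generators are $\p_w$ and $P_w-e_2(w)\p_\eta$. By (M9),
\[
C_\eta=C_w=0,\qquad C_t=e_1',\qquad (P_w+3)C=e_2' .
\]
So $C_t$ is constant, and the $t$-derivative of the last equation gives $C_t=0$. Hence $C$ is a multiple of $\phi^6$ plus a constant, and (G3) removes the constant. Thus $H=h\phi^7$ modulo trivial terms, and (H0) gives $h=-1/(504\ell^3)$. This is III3.

\subsection{Type $[\mathrm{N}]\otimes[\mathrm{any}]$.}

\noindent\textbf{Case $\Lambda=0$.} Here $c=0$ and $K=R_a-2\chi V-\epsilon\p_\eta$, where $V:=\phi\p_\phi+\eta\p_\eta$. Transitivity in $(w,t,\phi)$ requires $\dim\fa\ge2$ and a proper vector in $\ker\pi$. By (G3) we take this vector to be $V$. Since $[V,K]=\epsilon\p_\eta$, the algebra contains $\p_w$ and $R_w$.

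By (M2), $W_{\eta\eta}=k/t$. Equation (M1) for $\p_w,R_w,V$ gives $G\propto\phi\,t^{1/2}$, and (H1) then gives $G=0$. By (M9), $H=ht^2\phi^2$ modulo trivial terms. Finally, (H0) gives $(2k+4)h=-1$. The value $k=-\frac54$ belongs to N2, and the other values give N3.

\medskip\noindent\textbf{Case $\Lambda\ne0$.} Since $K^w=a$ and $K^\phi=-2a'\phi$, we have $\dim\fa\ge2$. By (M2), $W_{\eta\eta}=k/\phi$. If $X\in\fn$ has $t$-component $c$, then $[K,X]$ has $t$-component $ac'+2a'c$. In particular a central vector of $\fn$ has $c=0$.

Suppose $\fh$ contains a nonzero vector $\epsilon\p_\eta$. Then (M1) gives $k=\epsilon_t=0$, and (\ref{ME}) with $\alpha=0$ gives $G_{\phi\phi}=0$. This vector is not central, because $[K,\epsilon\p_\eta]=(a\epsilon'+5a'\epsilon)\p_\eta$. So $\dim\fa=2$, and by transitivity $\fn$ contains a vector with $c\ne0$. By Lemma 2 the space is N1, which has isotropy.

Hence a vector of $\fn$ is determined by its $c$, and $\dim\fa=\dim\fn=2$. The space of functions $c$ is invariant under $\p_w$ and $w\p_w$, so it is spanned by $1$ and $w$.

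By (G2) and (G3) we bring a vector with $a=1$ to $\p_w$. The vector of $\fn$ with $c=1$ commutes with $\p_w$, so (G3) with $\sigma=\sigma(t)$ brings it to $\p_t$. The commutators with $\p_w$ and $\p_t$ show that the vector with $c=w$ is $X_w-e\p_\eta$, with $e$ constant. Now (M1) reads $k(\phi-e)/\phi=-\ell$, so $k=-\ell$ and $e=0$.

The master equations for $\p_t$ and $X_w$ give $H_{\phi t}=-\phi^2/(2\ell)$ and $(\phi G)_\phi=0$. By (M1), $G_w=G_t=0$. So a constant shift of $\eta$ removes $G$. Equation (H0) gives
\[
H_\phi=-\frac{t\phi^2}{2\ell}+\frac{\phi^3}{8\ell^2}+h\phi .
\]
Here $h$ is constant, because the metric does not depend on $w$ or $t$. We remove $h$ by (G2) and obtain N4.

\medskip
It remains to check that no space in the table has isotropy. By section 5, isotropy never occurs in types [II] and [III]. In type [N] it requires $F_\phi=0$, $F_t=\frac45F^2$ and $(F,\ell)\ne(0,0)$. Both N3 and N4 violate these conditions. So $\dim\fh\le4$ for every row, and the four listed vectors span $\fh$. The theorem is proved. $\square$

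\section{Concluding remarks}

The classification of single homothetic vectors in \cite{C} has been extended to a classification of the expanding $\mathcal{HH}$-spaces with at least four symmetries or with isotropy. In all these cases the hyperheavenly equation is solved in elementary terms. Outside the families D1, N1 and N2, the symmetry algebra acts freely near a generic point.

By complexification, the upper bounds of Corollary 1 hold for every real-analytic slice of an expanding $\mathcal{HH}$-space, in any signature. For real values of the parameters, the formulas of section 4 define Einstein metrics of signature $(++--)$. So the bounds are also sharp in that signature.

We have not classified the real forms of the listed metrics. The freely acting algebras of dimensions two and three, and the nonexpanding spaces, are also not covered here.

\end{document}
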